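\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\fAf}{\widehat{\mathbb{A}}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}{\widehat}
\newcommand{\lra}{\longrightarrow}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\lam}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\Spf}{\mathrm{Spf}\,}
\newcommand{\an}{\mathrm{an}}

\begin{document}
\title{An elementary proof of the cut-by-curves criterion for
overconvergence}
\author{Claude}
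\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Shiho's theorem that an integrable connection on a
strict neighborhood is overconvergent if its restrictions to curves are.
Starting from Berthelot's description of overconvergence by Taylor series,
it uses only the Leibniz rule and the choice of one very general point.
It also gives Shiho's algebraic variant, without projectivity. A separate
argument covers countable residue fields.
\end{abstract}

\tableofcontents

\section*{Introduction}

Fix a complete discretely valued field $K$ of characteristic $0$, and write
$O_K$ for its valuation ring and $k$ for its residue field, which is assumed
to have characteristic $p>0$. Following \cite{shiho}, a {\it formal smooth
pair} $(\cX,\ol{\cX})$ consists of a smooth separated $p$-adic formal
$O_K$-scheme $\ol{\cX}$ and the complement $\cX$ of a relative simple normal
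crossing divisor in it. A {\it $\nabla$-module} is a vector bundle with an
integrable connection over $K$. A $\nabla$-module on a strict neighborhood of
$\cX_K$ in $\ol{\cX}_K$ is {\it overconvergent} if it is the realization of
an overconvergent isocrystal on the special fiber $(X,\ol{X})$ of the pair.
A {\it strict locally closed immersion}
$\iota:(\cY,\ol{\cY})\hra(\cX,\ol{\cX})$ is a locally closed immersion
$\iota:\ol{\cY}\hra\ol{\cX}$ with $\iota^{-1}(\cX)=\cY$.
Our purpose is to give a simple proof of the following theorem.

\begin{thm}[{Shiho \cite[Theorem 0.1]{shiho}}]\label{main1}
Suppose that $k$ is uncountable. For a formal smooth pair $(\cX,\ol{\cX})$
and a $\nabla$-module $(E,\nabla)$ on a strict neighborhood of $\cX_K$ in
$\ol{\cX}_K$, the two conditions below are equivalent.
\begin{enumerate}
\item[\rm (1)] $(E,\nabla)$ is overconvergent.
\item[\rm (2)] $\iota^*(E,\nabla)$ is overconvergent whenever
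$\iota:(\cY,\ol{\cY})\hra(\cX,\ol{\cX})$ is a strict locally closed immersion
of formal smooth pairs and $\dim\ol{\cY}=1$.
\end{enumerate}
\end{thm}

The implication (1)$\,\Longrightarrow\,$(2) is the functoriality of
overconvergent isocrystals. For the converse, Shiho reduces to polyannuli by
lifting Kedlaya's finite \'etale covers of affine space \cite{more} and
applying Tsuzuki's push-forward \cite{tsuzuki}. There he uses the continuity
of the generic radius of convergence, due to Kedlaya--Xiao \cite{kx}, and
specializes along a sequence of annuli approaching the boundary. He later
showed that generic convergence implies overconvergence
\cite[Theorem 2.1]{purity}. That theorem would shorten the deduction, but its
proof rests on the same covers, push-forward and continuity theorem.

Our proof uses none of these tools. We work in an arbitrary \'etale chart,
and there are two steps.
\begin{itemize}
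\item Overconvergence depends only on the norms on $\cX_K$ of the Taylor
coefficients in each coordinate direction (Proposition \ref{key}). Indeed, a
bound for a single power $\pa_i^N$ controls all powers of $\pa_i$. Such a
bound involves only finitely many functions, so it spreads from $\cX_K$ to a
strict neighborhood.
\item These norms are $\pi$-adic norms, so they are unchanged by restriction
to the coordinate curves through a very general point of $X$
(Proposition \ref{curves}).
\end{itemize}
The statement of the first step is essentially Shiho's
\cite[Theorem 2.1]{purity}; what we contribute is the direct proof. The
principle behind it, that a spectral norm is the infimum of the numbers
$\|\pa^N\|^{1/N}$, is classical (see \cite{cd} and \cite[Chapter 6]{book} for
spectral norms of differential modules). The use of coordinate curves through
a very general point is taken from \cite{shiho}.

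The curves in the second step are algebraic when the chart is, so the
algebraic variant follows at once. A {\it smooth pair} $(\X,\ol{\X})$ over
$O_K$ is defined as above, with schemes in place of formal schemes. Its
$p$-adic completion $(\wh{\X},\wh{\ol{\X}})$ is a formal smooth pair. An
algebraic $\nabla$-module on $\X_K$ is called {\it overconvergent} if its
analytification is overconvergent on the strict neighborhood
$\X_K^{\an}\cap\wh{\ol{\X}}_K$ of $\wh{\X}_K$.

\begin{thm}\label{main2}
Suppose that $k$ is uncountable, and let $(\X,\ol{\X})$ be a smooth pair over
$O_K$. A $\nabla$-module on $\X_K$ is overconvergent if and only if its
pull-back is overconvergent for every strict locally closed immersion
$(\Y,\ol{\Y})\hra(\X,\ol{\X})$ of smooth pairs with $\dim(\ol{\Y}/O_K)=1$.
\end{thm}

For projective $\ol{\X}$ this is \cite[Theorem 0.2]{shiho}, whose proof
requires a version of Kedlaya's covers over $O_K$.

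We prove Theorem \ref{main1} in Section 1 and Theorem \ref{main2} in
Section 2. Section 3 is a complement, which is not needed for either theorem.
It gives an elementary proof of the following.

\begin{thm}\label{main3}
Theorems \ref{main1} and \ref{main2} hold for every residue field $k$.
\end{thm}

Grubb--Kedlaya--Upton remark in the introduction of \cite{gku} that
uncountability is not essential to Shiho's method. We replace the very
general point by a weak form of the uniform bound of Dwork--Robba \cite{dr},
which we prove directly. The Dwork--Robba bound is used in a similar way in
\cite{bdv}, for the semicontinuity of radii of convergence.

\section*{Convention}

Let $\pi$ be a uniformizer of $K$, and put
$\Gamma^*:=\sqrt{|K^{\times}|}$ and $\omega:=|p|^{1/(p-1)}$. The letters
$\lam,\lam_0$ always denote elements of $(0,1]\cap\Gamma^*$. Legendre's
formula for the valuation of $s!$ gives
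\begin{equation}\label{fact}
|s!|\geq\omega^s,\qquad \lim_{s\to\infty}|s!|^{1/s}=\omega .
\end{equation}
For an operator $\pa$ we put $\pa^{[s]}:=\pa^s/s!$. The norm of a matrix is
the largest norm of an entry. If $A$ is a flat $\pi$-adically complete
$O_K$-algebra, the {\it $\pi$-adic norm} on $A[1/\pi]$ is given by
$|\pi^mu|=|\pi|^m$ for $m\in\mathbb{Z}$ and $u\in A\setminus\pi A$.

From the foundations of the theory \cite{berthelot}, \cite[\S 2]{kedlayaI},
\cite{lestum} we use three facts. Overconvergence is stable under pull-back,
it can be checked on an open covering of $\ol{\cX}$, and it is described in
coordinates by Proposition \ref{taylor} below.

\section{Proof of the criterion for formal pairs}

We call a formal smooth pair $(\cX,\ol{\cX})$ {\it charted} if
$\ol{\cX}=\Spf A$ is affine and is given an \'etale morphism
$t=(t_1,\dots,t_d):\ol{\cX}\lra\fAf^d_{O_K}$ such that $\cX$ is the locus
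where $g:=t_1\cdots t_n$ is invertible, for some $0\leq n\leq d$. Every
formal smooth pair is covered by connected charted ones.

Fix a charted pair and put $\pa_i:=\pa/\pa t_i$. The affinoids
$\fU_{\lam}:=\{|g|\geq\lam\}\subseteq\ol{\cX}_K$ with $\lam<1$ are cofinal
among the strict neighborhoods of $\fU_1=\cX_K$. So let $(E,\nabla)$ be a
$\nabla$-module on $\fU_{\lam_0}$, where $\lam_0<1$. For $\lam\geq\lam_0$ put
\[
A_{\lam}:=\Gamma(\fU_{\lam},\cO),\qquad M_{\lam}:=\Gamma(\fU_{\lam},E).
\]
Through $\nabla$, the $\pa_i$ act on $M_{\lam}$ as commuting operators.
We begin with Berthelot's translation of the definition of overconvergence.

\begin{prop}[{\cite[2.2.13]{berthelot},
\cite[2.5.6--8]{kedlayaI}}]\label{taylor}
$(E,\nabla)$ is overconvergent if and only if, for each $\eta\in(0,1)$, the
following holds for all $\lam<1$ close enough to $1$: for every
$v\in M_{\lam}$,
\[
\bigl\|\pa_1^{[s_1]}\cdots\pa_d^{[s_d]}v\bigr\|\,\eta^{s_1+\cdots+s_d}\lra 0
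\qquad(s_1+\cdots+s_d\to\infty).
\]
Here $\|\cdot\|$ is any Banach $A_{\lam}$-module norm on $M_{\lam}$.
\end{prop}

Next we choose norms. The elements of $A_{\lam}$ are the sums
\begin{equation}\label{series}
f=\sum_{m\geq0}a_mg^{-m},\qquad a_m\in A[1/\pi],\quad |a_m|\lam^{-m}\to0,
\end{equation}
where $|a_m|$ is the $\pi$-adic norm. Let $|f|_{\lam}$ be the infimum of
$\max_m|a_m|\lam^{-m}$ over all such expressions for $f$. This residue norm
is a Banach algebra norm on $A_{\lam}$, and $|f|_{\lam}$ is a non-increasing
function of $\lam$. The norm $|\cdot|_1$ is the $\pi$-adic norm on
$A_1=\Gamma(\cX,\cO)[1/\pi]$. Since $X$ is dense in the reduced scheme
$\ol{X}$, we have $|ag^{-m}|_1=|a|$ for $a\in A[1/\pi]$.

\begin{lem}\label{norms}
\begin{enumerate}
\item[\rm (1)] For $f\in A_{\lam}$ we have
$|\pa_i^{[s]}f|_{\lam}\leq\lam^{-s}|f|_{\lam}$.
\item[\rm (2)] For $f\in A_{\lam_0}$ we have $|f|_{\lam}\to|f|_1$ as
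$\lam\to1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $t$ is \'etale, the operators $\pa_i^{[s]}$ preserve $A$: they are
the coefficients of the Taylor homomorphism $A\lra A[[z]]$ which extends
$t_i\mapsto t_i+z$. Since $g$ is a monomial,
$\pa_i^{[s]}(g^{-m})\in g^{-m-s}A$. By the Leibniz rule, $\pa_i^{[s]}$ maps
$g^{-m}A$ into $g^{-m-s}A$. Apply this to each term of \eqref{series}.

(2) Let $\epsilon>0$. Truncating \eqref{series}, write $f=ag^{-m}+h$ with
$a\in A[1/\pi]$ and $|h|_{\lam_0}\leq\epsilon$. Then
$|a|=|f-h|_1\leq\max(|f|_1,\epsilon)$, so
\[
|f|_1\leq|f|_{\lam}\leq\lam^{-m}\max(|f|_1,\epsilon).
\]
Now let $\lam\to1$ and then $\epsilon\to0$.
\end{proof}

The $A_{\lam_0}$-module $M_{\lam_0}$ is finite and projective. So it has
elements $e_1,\dots,e_r$ and linear forms $\varphi_1,\dots,\varphi_r$ such
that $v=\sum_a\varphi_a(v)e_a$ for all $v$. This identity persists after any
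base change. In particular the $\varphi_a$ embed $M_{\lam}$ as a direct
summand of $A_{\lam}^r$, and
$\|v\|_{\lam}:=\max_a|\varphi_a(v)|_{\lam}$ is a Banach module norm on
$M_{\lam}$. We also write $\|\cdot\|_{\lam}$ for the operator norm. Define
matrices over $A_{\lam_0}$ by
\[
G_{i,s}:=\bigl(\varphi_b(\pa_i^{[s]}e_a)\bigr)_{1\leq a,b\leq r}
\qquad(1\leq i\leq d,\ s\in\N).
\]

\begin{prop}\label{key}
$(E,\nabla)$ is overconvergent if and only if
\begin{equation}\label{cond}
\lim_{s\to\infty}|G_{i,s}|_1\,\eta^s=0
\quad\text{for all $i$ and all $\eta\in(0,1)$.}
\end{equation}
\end{prop}

\begin{proof}
The condition is necessary by Proposition \ref{taylor}, because
$|G_{i,s}|_1\leq|G_{i,s}|_{\lam}=\max_a\|\pa_i^{[s]}e_a\|_{\lam}$.

Conversely, assume \eqref{cond}. The Leibniz rule reads
\[
\pa_i^{[N]}v=\sum_{a=1}^r\sum_{s=0}^N
\pa_i^{[N-s]}(\varphi_a(v))\,\pa_i^{[s]}e_a .
\]
So Lemma \ref{norms}(1) gives, for all $N$,
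\begin{equation}\label{leibniz}
\|\pa_i^N\|_{\lam}\leq|N!|\,\lam^{-N}\max_{s\leq N}|G_{i,s}|_{\lam}.
\end{equation}
Let $\eta\in(0,1)$ and choose $\theta$ with $1<\theta<\eta^{-1}$.
By \eqref{cond} we have $\max_{s\leq N}|G_{i,s}|_1=O(\theta^{N/2})$.
Hence, by \eqref{fact}, we can fix one $N\geq1$ such that
\[
|N!|\max_{s\leq N}|G_{i,s}|_1<(\omega\theta)^N\quad\text{for all $i$.}
\]
For this $N$, the right side of \eqref{leibniz} involves only finitely many
functions. By Lemma \ref{norms}(2), it follows that
$\|\pa_i^N\|_{\lam}\leq(\omega\theta)^N$ for all $i$ and all $\lam$ close
enough to $1$.

Fix such a $\lam$. Dividing $s$ by $N$ with remainder, we find a constant $C$
with $\|\pa_i^s\|_{\lam}\leq C(\omega\theta)^s$ for all $i$ and $s$. Then
$\|\pa_i^{[s]}\|_{\lam}\leq C\theta^s$ by \eqref{fact}, and so
\[
\bigl\|\pa_1^{[s_1]}\cdots\pa_d^{[s_d]}\bigr\|_{\lam}\,\eta^{s_1+\cdots+s_d}
\leq C^d(\theta\eta)^{s_1+\cdots+s_d}\lra0 .
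\]
By Proposition \ref{taylor}, $(E,\nabla)$ is overconvergent.
\end{proof}

Now we turn to curves. Given an index $i$ and units $c_j\in O_K^{\times}$
for $j\neq i$, put
\begin{equation}\label{curve}
\ol{\cY}:=\{t_j=c_j\text{ for all }j\neq i\}\subseteq\ol{\cX},\qquad
\cY:=\ol{\cY}\cap\cX .
\end{equation}
The morphism $t_i:\ol{\cY}\lra\fAf^1_{O_K}$ is a base change of $t$, so it is
\'etale. Since the $c_j$ are units, $\cY$ is the locus where $t_i$ is
invertible if $i\leq n$, and $\cY=\ol{\cY}$ if $i>n$. Thus $(\cY,\ol{\cY})$,
if non-empty, is a charted pair of dimension $1$ with a strict closed
immersion into $(\cX,\ol{\cX})$. We call it a {\it coordinate curve} in the
direction $i$.

On this curve $dt_j=0$ for $j\neq i$, so the pulled-back connection sends the
restriction of a section $v$ to the restriction of $\pa_iv\otimes dt_i$.
Therefore, if we use the restrictions of the $e_a$ and $\varphi_a$, the
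matrices attached to the pull-back of $(E,\nabla)$ are the restrictions of
the $G_{i,s}$.

\begin{prop}\label{curves}
Suppose that $k$ is uncountable and that $\ol{\cX}$ is connected. If the
pull-back of $(E,\nabla)$ to every coordinate curve is overconvergent, then
$(E,\nabla)$ is overconvergent.
\end{prop}

\begin{proof}
Regard the $G_{i,s}$ as matrices over $A_1$. Write each non-zero entry as
$\pi^mu$, where $u\in\Gamma(\cX,\cO)$ has non-zero reduction $\ol{u}$. This
gives countably many functions $\ol{u}$ on the integral $d$-dimensional
scheme $X$. The zero locus of each has dimension less than $d$, so its image
under $t$ lies in a hypersurface of $\Af^d_k$. The complement of the
non-empty open set $t(X)$ also lies in a hypersurface. As $k$ is uncountable,
some $\ol{c}\in(k^{\times})^d$ lies on none of these hypersurfaces. Choose a
point $x\in X$ above $\ol{c}$ and a lift $c\in(O_K^{\times})^d$ of $\ol{c}$.
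No $\ol{u}$ vanishes at $x$.

Fix $i$ and consider the coordinate curve \eqref{curve}. It contains $x$, so
no $u$ becomes divisible by $\pi$ on $\cY$. Hence, for every $s$, the
restriction of $G_{i,s}$ to $\cY_K$ has $\pi$-adic norm exactly
$|G_{i,s}|_1$. Proposition \ref{key} for the curve now gives \eqref{cond}
for the index $i$. Since $i$ is arbitrary, Proposition \ref{key} for
$(\cX,\ol{\cX})$ shows that $(E,\nabla)$ is overconvergent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Condition (1) implies (2) by functoriality. Assume (2), and cover
$(\cX,\ol{\cX})$ by connected charted pairs. Their coordinate curves have
strict locally closed immersions into $(\cX,\ol{\cX})$. By Proposition
\ref{curves}, $(E,\nabla)$ is overconvergent on each member of the covering,
and so it is overconvergent.
\end{proof}

\section{Proof of the criterion for algebraic pairs}

It only remains to choose the charts algebraically.

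\begin{proof}[Proof of Theorem \ref{main2}]
Analytification commutes with pull-back, so the `only if' part follows from
functoriality. For the converse, cover the special fiber of $\ol{\X}$ by
affine open subschemes $\ol{\U}\subseteq\ol{\X}$ with connected special
fiber, each with an \'etale morphism $t:\ol{\U}\lra\Af^d_{O_K}$ for which the
boundary divisor is $\{t_1\cdots t_n=0\}$. Their completions give connected
charted pairs covering $(\wh{\X},\wh{\ol{\X}})$.

Take a coordinate curve \eqref{curve} in one of them. The same equations
$t_j=c_j$ define a closed subscheme $\ol{\Y}\subseteq\ol{\U}$, which is
\'etale over $\Af^1_{O_K}$ by $t_i$. The complement of $\Y:=\ol{\Y}\cap\X$ in
it is $\{t_i=0\}$ or is empty. So $(\Y,\ol{\Y})$ is a smooth pair of relative
dimension $1$ with a strict locally closed immersion into $(\X,\ol{\X})$, and
its completion is the given coordinate curve. By hypothesis the pull-back to
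this curve is overconvergent. Now apply Proposition \ref{curves} in each
chart.
\end{proof}

\section{Proof for an arbitrary residue field}

When $k$ is countable, one point need not compute $|G_{i,s}|_1$ for all $s$.
We let the point depend on $s$, and so we need a bound which is independent
of the point. It is supplied by the following weak form of the theorem of
Dwork--Robba \cite{dr}.

\begin{lem}\label{uniform}
Let $F$ be a non-archimedean valued field with a derivation $f\mapsto f'$.
Let $V\subseteq F^r$ be a subspace, with the maximum norm. Let
$\pa:V\lra V$ be an additive map with $\pa(fv)=f'v+f\pa v$, and assume that
$V$ has a basis killed by $\pa$. Suppose that $C\geq1$ and $\gamma>0$ satisfy
\[
|f^{(m)}|\leq C\gamma^m|f|,\qquad\|\pa v\|\leq C\gamma\|v\|
\qquad(f\in F,\ m\in\N,\ v\in V).
\]
Then $\|\pa^sv\|\leq C^{2r}\gamma^s\|v\|$ for all $s\in\N$ and $v\in V$.
\end{lem}

\begin{proof}
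Let $v_1,\dots,v_{\mu}$ be a basis killed by $\pa$. The span $V_l$ of
$v_1,\dots,v_l$ is stable under $\pa$. By Gaussian elimination, choose
successively a vector $w_l\in v_l+V_{l-1}$ whose coordinates of index
$b_1,\dots,b_{l-1}$ vanish, and an index $b_l$ at which $w_l$ has a
coordinate of largest absolute value. Then
\[
\Bigl\|\sum_lf_lw_l\Bigr\|=\max_l|f_l|\,\|w_l\|\qquad(f_l\in F),
\]
as one sees from the coordinate $b_l$ for the least $l$ attaining the maximum.

Put $D(\sum f_lw_l):=\sum f_l'w_l$ and $H:=\pa-D$. The formula above gives
$\|D^m\|\leq C\gamma^m$, and hence $\|H\|\leq C\gamma$. The map $D$ preserves
each $V_l$. The map $H$ is $F$-linear and sends $V_l$ into $V_{l-1}$, because
$Hw_l=\pa(w_l-v_l)\in V_{l-1}$. So, in the expansion of $\pa^s=(D+H)^s$,
every word with at least $\mu$ letters $H$ vanishes. The other words have the
form $D^{s_0}HD^{s_1}\cdots HD^{s_m}$ with $m<\mu\leq r$, and have norm at
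most $C^{2m+1}\gamma^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We enlarge the class of coordinate curves. In \eqref{curve} we allow the
equations $P_j(t_j)=0$ for $j\neq i$, where $P_j\in O_K[T]$ is monic, has
separable reduction, and satisfies $P_j(0)\in O_K^{\times}$. The algebra
$O_K[T]/(P_j)$ is \'etale over $O_K$ and $T$ is a unit in it. So the
discussion after \eqref{curve} and the construction of $\ol{\Y}$ in Section 2
apply to these curves. It therefore suffices to prove Proposition
\ref{curves} for this class of curves and arbitrary $k$.

Fix $i$ and $\rho\in(0,1)$, and put $\gamma:=\omega\rho^{-2}$. By
\eqref{fact} there is $C\geq1$ with
\[
|m!|\rho^{-m}\leq C\gamma^m\quad(m\in\N),\qquad
\max(\rho^{-1}|G_{i,0}|_1,|G_{i,1}|_1)\leq C\gamma .
\]
We will show that
\begin{equation}\label{goal}
|G_{i,s}|_1\leq C^{2r}|G_{i,0}|_1\,\rho^{-2s}\qquad(s\in\N).
\end{equation}
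Since $i$ and $\rho$ are arbitrary, this gives \eqref{cond}, and Proposition
\ref{key} then finishes the proof.

Fix $s$, and write the non-zero entries of $G_{i,s}$ as $\pi^mu$ as before.
Closed points with residue field separable over $k$ are dense in the smooth
scheme $X$. Choose one, $x$, at which neither the $t_j$ nor the finitely many
$\ol{u}$ vanish. Taking for $P_j$ a monic lift of the minimal polynomial of
$t_j(x)$, we get a coordinate curve $(\cY,\ol{\cY})$ through $x$ in the
direction $i$. Let $L/K$ be the unramified extension with residue field
$k(x)$. By smoothness, $x$ lifts to a point $\xi\in\cY(O_L)$. The choice of
$x$ and Proposition \ref{key} for the curve give
\begin{equation}\label{point}
|G_{i,s}(\xi)|=|G_{i,s}|_1,\qquad
\lim_{m\to\infty}|G_{i,m}(\xi)|\,\eta^m=0\quad(0<\eta<1).
\end{equation}

Let $B\subseteq L[[z]]$ be the ring of series converging for $|z|<1$. Let $F$
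be its fraction field, with the derivation $d/dz$ and the absolute value
determined by $|\sum b_mz^m|_F=\max|b_m|\rho^m$. We have
$|f^{(m)}/m!|_F\leq\rho^{-m}|f|_F$. This is clear for $f\in B$, and for
$f=f_1/f_2$ it follows by induction on $m$ from the Leibniz rule for
$f_1=f_2f$. Thus $|f^{(m)}|_F\leq C\gamma^m|f|_F$.

By Lemma \ref{norms}(1), the Taylor expansion
$\tau(f):=\sum_m(\pa_i^{[m]}f)(\xi)z^m$ is a ring homomorphism
$A_1\lra B$ with $|\tau(f)|_F\leq|f|_1$. It satisfies
$\tau(\pa_if)=\tau(f)'$. Put
\[
V:=M_1\otimes_{A_1,\tau}F,\qquad
\pa(v\otimes f):=\pa_iv\otimes f+v\otimes f',
\]
and embed $V$ in $F^r$ by the $\varphi_a$. Applying $\pa$ to
$v=\sum_ae_a\otimes\varphi_a(v)$, we get $\|\pa v\|\leq C\gamma\|v\|$ for all
$v\in V$.

We check that $V$ has a basis killed by $\pa$. Let $W$ be the fiber of $E$ at
$\xi$. The map $M_1\lra W[[z]]$, $v\mapsto\sum_m(\pa_i^{[m]}v)(\xi)z^m$, is
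$\tau$-semilinear and carries $\pa_i$ to $d/dz$. By \eqref{point} it sends
the generators $e_a$ into $W\otimes_LB$. So it induces an $F$-linear map
$V\lra W\otimes_LF$ carrying $\pa$ to $d/dz$. Some of the $e_a(\xi)$ form a
basis of $W$. In that basis, the images of the corresponding $e_a$ have a
determinant with constant term $1$, so the map is surjective. Since
$\ol{\cX}$ is connected, both sides have dimension equal to the rank of $E$.
Hence the map is an isomorphism, and a basis of $W$ gives the required basis.

Now Lemma \ref{uniform} applies. With \eqref{point} and \eqref{fact}, it gives
\[
|G_{i,s}|_1=|G_{i,s}(\xi)|\leq|\tau(G_{i,s})|_F
=\max_a\frac{\|\pa^s(e_a\otimes1)\|}{|s!|}
\leq C^{2r}|G_{i,0}|_1\,\gamma^s\omega^{-s}.
\]
This is \eqref{goal}.
\end{proof}

\end{document}
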